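\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\slth}{\widehat{\mathfrak{sl}}_2}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\zz}{\mathcal Z}
\newcommand{\mb}{\mathbf m}
\newcommand{\nb}{\mathbf n}
\newcommand{\Mb}{\mathbf M}
\newcommand{\bmb}{\overline{\mathbf m}}
\newcommand{\bMb}{\overline{\mathbf M}}
\newcommand{\mon}{\mathfrak m}
\newcommand{\fusn}{\circledast}
\newcommand{\lc}[1]{\langle #1\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\theenumi}{\roman{enumi}}
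\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[A determinantal proof of two character formulas]
{A determinantal proof of two character formulas for $\slth$ spaces of coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Jimbo, Loktev and Miwa expressed the characters of two families of
$\slth$ coinvariants through level-restricted Kostka polynomials and
$q$-multinomial symbols. We give a short proof of both formulas.
The dual of a space of coinvariants is viewed as a space of functions on
$SL_2(\C[[t]])$. One determinant supplies the functions needed at level one,
their products cover all levels, and the $q$-multinomial symbols count
leading monomials.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

A space of coinvariants of an integrable module over an affine Lie algebra
is filtered by the degree in the loop variable $t$. The resulting Hilbert
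polynomial, or \emph{character}, is a $q$-analog of the dimension given by
the Verlinde rule. The study of these polynomials began in \cite{FL} and
continued in \cite{FKLMM1,FKLMM2,FJKLM1,FJKLM2}.

Two basic examples are the coinvariants of the level $k$ integrable
$\slth$-module $L^{(k)}_l$ with respect to
\[
\slt\otimes t^N\C[t]
\qquad\text{and}\qquad
e\otimes P(t)\C[t]+f\otimes\overline P(t)\C[t],
\]
where $P,\overline P$ have degrees $p,\bar p$ and $P\overline P$ has simple
roots. Their dimensions are the coefficients of $[l]$ in the elements
\[
\bigl([0]+2[1]+\cdots+(k+1)[k]\bigr)^N
\qquad\text{and}\qquad
\bigl([0]+[1]+\cdots+[k]\bigr)^{p+\bar p}
\]
of the Verlinde algebra. Feigin, Jimbo, Loktev and Miwa \cite{FJLM} showed
that the characters are obtained by expanding these powers and replacing
each ingredient by a $q$-analog. They also treated a generalization of the
second example. The case $\bar p=0$ had been settled in \cite{FJKLM2}, and
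formulas of another shape appear in \cite{FKLMM1,FKLMM2}.

The proof in \cite{FJLM}, the only one we know, passes to a fusion product
of reducible $\slt$-modules, then to a fusion product over $\mathfrak o_5$ or
$\mathfrak{sl}_3$, and then to a module over an abelian Lie algebra. Relations
are derived for this module, and it is included in a larger family of modules
given by generators and relations. Their characters are bounded by a
recursion whose two maps are constructed as in \cite{FJKLM2}.

We construct functions instead of relations. The dual of the space of
coinvariants lies in the space of initial forms of polynomials of bounded
degree in $g(\zeta_1),\dots,g(\zeta_N)$, where $g(t)\in SL_2(\C[[t]])$.
The dimension of the latter space is evident, so it suffices to exhibit
enough elements. For degree one we use the determinant \eqref{Psi}, whose
leading term is read off from its rank one part. For degree $k$ we multiply
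$k$ such elements. No auxiliary Lie algebra, auxiliary family of modules or
recursion is needed.

We quote three earlier results, all of which are also inputs of \cite{FJLM}:
two dimension formulas, and the interpretation of the restricted Kostka
polynomial. They are stated in \eqref{kostka}, \eqref{mult} and \eqref{flat}.
We use no result proved in \cite{FJLM} or \cite{FJKLM2}. We do not discuss
the by-product of \cite{FJLM} on $\mathfrak{sl}_3$ fusion products.

Several ideas are borrowed. The last step, an upper bound made exact by the
Verlinde rule, is that of \cite{FJKLM2,FJLM}. Our coordinates and our first
ordering criterion correspond to the abelian subalgebra and the filtration
used in \cite{FJLM}; compare also the Peter--Weyl filtration of \cite{FKM}.
Lemma \ref{lem:fusion} is a dual form of the fermionic realization of fusion
products in \cite{FF2}, and the monomials in its proof come from the
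recursion of \cite{FF1}. The Wronskians in that lemma also occur in
differential algebra \cite{AP,E}. Spaces of initial forms are the least
spaces of \cite{BR}. Counting leading terms of products of minors is a
standard method, used in related settings in \cite{SoSt,FM,DFMM}.

Section \ref{sec:2} contains the statements and the quoted results.
The first formula is proved in Section \ref{sec:3}. The second follows in
Section \ref{sec:4} by specializing the same determinant.

\section{Statement of the result}\label{sec:2}

\subsection{Notation}
Let $e,h,f$ be the standard basis of $\slt$, and write $\xi_i=\xi\otimes t^i$
for $\xi\in\slt$. The algebra $U=U(\slt[t])$ is graded by the degree in $t$.
Fix integers $k\ge1$ and $0\le l\le k$. As in \cite{FJLM}, the negative powers
of $t$ annihilate the highest weight vector $v$ of $L^{(k)}_l$. Thus
$L^{(k)}_l=Uv$ is graded, with $\deg v=0$, and
\begin{equation}\label{hw}
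e_0v=0,\qquad e_1^{k-l+1}v=0,\qquad h_0v=lv .
\end{equation}
In a character $\ch_{q,z}$, the variable $q$ records the degree and $z$ the
eigenvalue of $h_0$. (The notation section of \cite{FJLM} uses $h_0/2$.
This makes no difference in \eqref{chbig}, while \eqref{chmix}, as printed
there and here, refers to $h_0$.) Inequalities of characters are understood
coefficientwise.

Let $\pi_j$ be the irreducible $\slt$-module of dimension $j+1$. The level
$k$ Verlinde algebra has the basis $[0],\dots,[k]$, and $(c:[l])_k$ denotes
the coefficient of $[l]$ in an element $c$.

\subsection{Spaces of coinvariants}
For a right ideal $I\subset U$ put $L^{(k)}_l/I=L^{(k)}_l/IL^{(k)}_l$. This
space is filtered by the images of $U_{\le d}\,v$. Set
\begin{gather*}
B_N=(\slt\otimes t^N\C[t])U,\\
Y_m=e_0^{m+1}U+f_0U+B_1,\qquad
\overline Y_m=f_0^{m+1}U+e_0U+B_1 .
\end{gather*}
Let $\zz=(\zeta_1,\dots,\zeta_N)$ be distinct complex numbers, and let
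$I_1,\dots,I_N$ be right ideals containing $B_1$. Their fusion
$I_1\fusn\cdots\fusn I_N(\zz)$ is the kernel of the composition
\begin{equation}\label{fusion}
U\longrightarrow U(\slt)^{\otimes N}\longrightarrow
(U/I_1)\otimes\cdots\otimes(U/I_N),
\end{equation}
where the first map is the homomorphism
$\xi_n\mapsto\sum_i\zeta_i^n\xi^{(i)}$; see \cite{FJKLM1}.
For $N=p+\bar p$ and $k_i,\bar k_j\in\{0,\dots,k\}$, put
\[
Y_{\Mb,\bMb}(\zz)=Y_{k_1}\fusn\cdots\fusn Y_{k_p}\fusn
\overline Y_{\bar k_1}\fusn\cdots\fusn\overline Y_{\bar k_{\bar p}}(\zz).
\]
Here $\Mb,\bMb\in\Z_{\ge0}^k$ have the components $M_a=\sharp\{i\mid k_i=a\}$
and $\overline M_a=\sharp\{j\mid\bar k_j=a\}$.

\subsection{$q$-multinomials and restricted Kostka polynomials}
For $\mb\in\Z_{\ge0}^k$ write $|\mb|=\sum_a am_a$ and
$\lambda_a(\mb)=m_a+\cdots+m_k$. With $\lambda_a=\lambda_a(\Mb)$,
$\mu_a=\lambda_a(\mb)$ and $\mu_{k+1}=0$, define
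\begin{equation}\label{F}
F_{\Mb,\mb}(q)=\prod_{a=1}^k q^{\mu_{a+1}(\lambda_a-\mu_a)}
\qbin{\lambda_a-\mu_{a+1}}{\mu_a-\mu_{a+1}} .
\end{equation}
The $q$-binomial symbol $\qbin mn$ is zero unless $0\le n\le m$. Choosing
first the factors which contribute $c_k$, then those which contribute
$c_{k-1}$, and so on, we get
\begin{equation}\label{super}
\prod_{a=1}^k(1+c_1+\cdots+c_a)^{M_a}
=\sum_{\mb}F_{\Mb,\mb}(1)\,c_1^{m_1}\cdots c_k^{m_k}.
\end{equation}

The fusion product $\pi_\mb=\pi_1^{*m_1}*\cdots*\pi_k^{*m_k}$ of \cite{FL} is
defined as follows. Take the tensor product of the evaluation modules at
distinct points, filter it by applying $U_{\le d}$ to the product of the
lowest weight vectors, and pass to the associated graded module.

The level-restricted Kostka polynomial \cite{SS} is
\[
K^{(k)}_{l,\mb}(q)=\sum_{\substack{\nb\in\Z_{\ge0}^k\\2|\nb|=|\mb|-l}}
q^{\sum_{a,b}\min(a,b)n_an_b+\sum_av_an_a}\prod_{a=1}^k\qbin{p_a+n_a}{n_a},
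\]
where $v_a=\max(a-k+l,0)$ and $p_a=\sum_b\min(a,b)(m_b-2n_b)-v_a$.
Its value at $q=1$ is $([1]^{m_1}\cdots[k]^{m_k}:[l])_k$, and by
\cite[Theorem 4.1]{FJKLM1},
\begin{equation}\label{kostka}
\ch_q\ \pi_\mb\big/\bigl(e_0\pi_\mb+e_1^{k-l+1}\pi_\mb+(h_0+l)\pi_\mb\bigr)
=K^{(k)}_{l,\mb}(q).
\end{equation}

\subsection{Dimensions}
For right ideals $I_i\supset B_1$, the multiplicative formula
\cite[Theorem 2.9]{FJKLM1} reads
\begin{equation}\label{mult}
\dim L^{(k)}_l/I_1\fusn\cdots\fusn I_N(\zz)
=\Bigl(\prod_{i=1}^N\sum_{j=0}^k\dim(\pi_j/I_i\pi_j)\,[j]:[l]\Bigr)_k .
\end{equation}
By \cite[Theorem 9]{FKLMM1},
\begin{equation}\label{flat}
\dim L^{(k)}_l/B_N=\Bigl(\bigl(\textstyle\sum_{j=0}^k(j+1)[j]\bigr)^N:[l]\Bigr)_k .
\end{equation}
The spaces $\pi_j/Y_m\pi_j$ and $\pi_j/\overline Y_m\pi_j$ have dimension one
for $j\le m$ and vanish otherwise. Hence \eqref{super}, with $c_a=(a+1)[a]$
or $c_a=[a]$, shows that \eqref{chbig} and \eqref{chmix} below hold at
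$q=z=1$. It is therefore enough to prove them with $\le$ in place of $=$.

\subsection{Fermionic formulas}
These are Theorems 2.1 and 2.2 of \cite{FJLM}.

\begin{thm}\label{thm:1}
For every $N\ge1$,
\begin{equation}\label{chbig}
\ch_{q,z}\bigl(L^{(k)}_l/B_N\bigr)
=\sum_\mb F_{(0,\dots,0,N),\mb}(q)\,K^{(k)}_{l,\mb}(q)\,\ch_{q,z}\pi_\mb .
\end{equation}
\end{thm}

\begin{thm}\label{thm:2}
For all $\Mb,\bMb$ and all distinct points $\zeta_1,\dots,\zeta_{p+\bar p}$,
\begin{equation}\label{chmix}
\ch_{q,z}\gr\bigl(L^{(k)}_l/Y_{\Mb,\bMb}(\zz)\bigr)
=\sum_{\mb,\bmb}F_{\Mb,\mb}(q)F_{\bMb,\bmb}(q)\,
K^{(k)}_{l,\mb+\bmb}(q)\,z^{|\mb|-|\bmb|}.
\end{equation}
\end{thm}

\section{Space of coinvariants $L^{(k)}_l/B_N$}\label{sec:3}

\subsection{Coinvariants as functions}
Let $x(t)=\sum_{i\ge0}x_it^i$, $y(t)$ and $w(t)$ be series with indeterminate
coefficients. The formula
\begin{equation}\label{g}
g(t)=\frac1{w(t)}\begin{pmatrix}1\\y(t)\end{pmatrix}
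\begin{pmatrix}1&x(t)\end{pmatrix}
+\begin{pmatrix}0&0\\0&w(t)\end{pmatrix}
\end{equation}
identifies $\cO=\C[x_i,y_i,w_i\ (i\ge0)][w_0^{-1}]$ with the coordinate ring of
the open set $g_{11}(0)\ne0$ in $SL_2(\C[[t]])$. Give $x_i,y_i,w_i$ the
\emph{degree} $i$, and put $\widehat\cO=\prod_d\cO_d$.

The Lie algebra $\slt[t]$ acts on $\cO$ by the derivations
$\xi_i\,g(t)=t^ig(t)\xi$. In particular $e_i=\partial/\partial x_i$, and $h_0$
has the eigenvalues $-2,0,-1$ on $x_i,y_i,w_i$. The pairing
$(\varphi,u)\mapsto(u\varphi)|_{g=1}$ embeds $\widehat\cO$ in $U^*$, with
$\cO_d\subset U_d^*$ and with the product dual to the coproduct.
Left multiplication by $h_0$ on $U$ is dual to the derivation $g\mapsto hg$.
We call the eigenvalues of this derivation \emph{weights}; they are what
$z$ records. The weights of $x_i,y_i,w_i$ are $0,-2,-1$.

The \emph{initial form} of a nonzero element of $\widehat\cO$ is its nonzero
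component of lowest degree. For a finite-dimensional $R\subset\widehat\cO$, let
$\ini R$ be the span of the initial forms of its elements. Then
\[
\dim\ini R=\dim R,\qquad(\ini R)(\ini R')\subset\ini(RR'),
\]
where a product of subspaces means the span of the products. If $R$ is the
dual of a quotient $V$ of $U$, filtered by degree, then $\ini R=(\gr V)^*$.

Let $E_1,\dots,E_N$ be finite-dimensional spaces of regular functions on the
open set $g_{11}\neq0$ in $SL_2$. Define
\[
R(E_1,\dots,E_N)=\spn\Bigl\{\prod_i\varphi_i(g(\zeta_i))\Bigm|\varphi_i\in E_i\Bigr\}
\subset\widehat\cO .
\]

\begin{lem}\label{lem:dual}
Let $I_i\supset B_1$ be right ideals with $h_0I_i\subset I_i$ and
$(U/I_i)^*=E_i$, and let $I$ be their fusion. Then $(\gr L^{(k)}_l/I)^*$ is a
subspace of $\ini R(E_1,\dots,E_N)$, graded by degree and weight, whose
elements satisfy
\begin{equation}\label{sing}
\frac{\partial\varphi}{\partial x_0}=0,\qquad
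\frac{\partial^{k-l+1}\varphi}{\partial x_1^{k-l+1}}=0,\qquad
h_0\varphi=l\varphi .
\end{equation}
\end{lem}

\begin{proof}
Dualizing \eqref{fusion} gives $(U/I)^*=R(E_1,\dots,E_N)$. A functional on
$L^{(k)}_l/I$, composed with $u\mapsto uv$, is an element of this space which
is killed by the annihilator of $v$. By \eqref{hw} it satisfies \eqref{sing}.
These equations are homogeneous, so they pass to initial forms. The weight
grading exists because $h_0I\subset I$.
\end{proof}

Initial forms can be produced by letting the points collide. We say that
$\Phi\in\cO[[t_1,\dots,t_N]]$ has \emph{type} $(E_1,\dots,E_N)$ if it is a
linear combination of products $\prod_i\varphi_i(g(t_i))$, $\varphi_i\in E_i$,
with coefficients in $\C[t_i,(t_i-t_j)^{-1}]$.

\begin{lem}\label{lem:limit}
If $\Phi$ has type $(E_1,\dots,E_N)$, then its constant term $\Phi(0)$ lies in
$\ini R(E_1,\dots,E_N)$.
\end{lem}

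\begin{proof}
Choose a basis of $R(E_1,\dots,E_N)$ with linearly independent initial forms
$\chi_j$. Replacing all $\zeta_i$ by $\varepsilon\zeta_i$ in
$\prod_i\varphi_i(g(\zeta_i))$ multiplies the component of degree $d$ by
$\varepsilon^d$. Hence
\[
\Phi(\varepsilon\zeta_1,\dots,\varepsilon\zeta_N)
=\sum_jc_j(\varepsilon)\bigl(\chi_j+O(\varepsilon)\bigr),
\qquad c_j\in\C[\varepsilon^{\pm1}].
\]
The left side has no pole at $\varepsilon=0$. By the independence of the
$\chi_j$, no $c_j$ has a pole, and $\Phi(0)=\sum_jc_j(0)\chi_j$.
\end{proof}

\subsection{Leading monomials}\label{subsec:lead}
The \emph{length} of a monomial $\prod_iw_i^{n_i}$, where $n_0$ may be
negative, is $\sum_in_i$. We order these monomials by three criteria, applied
in turn. The greater monomial is the one with
\begin{enumerate}
\item smaller length;
\item greater degree;
\item smaller exponent of the last variable whose exponents differ.
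\end{enumerate}
This is a total order compatible with multiplication.

Regard elements of $\cO$ as combinations of such monomials with coefficients
in $\C[x_i,y_i]$. For a finite-dimensional $S\subset\cO$, let $S\lc\mon$ be the
space of coefficients of $\mon$ in those elements of $S$ which involve no
greater monomial. Then
\begin{equation}\label{lead}
\dim S=\sum_\mon\dim S\lc\mon,\qquad
S\lc\mon\,S'\lc{\mon'}\subset(SS')\lc{\mon\mon'}.
\end{equation}
If $S$ is graded by degree and weight, its character is the sum of the
characters of the spaces $\mon\,S\lc\mon$.

For a sequence $\kappa=(\kappa_1\ge\cdots\ge\kappa_\nu\ge0)$, in which zeros
count as entries, put $|\kappa|=\sum_s\kappa_s$ and
\[
w_\kappa=w_{\kappa_1}\cdots w_{\kappa_\nu},\qquad
s_\kappa(w)=\det(w_{\kappa_s-s+r})_{r,s=1}^\nu ,
\]
with $w_i=0$ for $i<0$. The greatest monomial of $s_\kappa(w)$ is the diagonal
term $w_\kappa$. Indeed, all terms have the same length and degree. If $s$ is
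the first index moved by a permutation, the corresponding term is
$w_{\kappa_1}\cdots w_{\kappa_{s-1}}$ times a monomial containing a variable of
index greater than $\kappa_s$.

With the notation of \eqref{F}, let $\cP(\Mb,\mb)$ be the set of
concatenations $\kappa=\kappa^1\kappa^2\cdots\kappa^k$, where each block
$\kappa^a$ is a weakly decreasing sequence of $\lambda_a-\mu_a$ integers in
$[\mu_{a+1},\mu_a]$. The set is empty if $\mu_a>\lambda_a$ for some $a$.
Each such $\kappa$ is weakly decreasing and has $|\Mb|-|\mb|$ entries.

\begin{lem}\label{lem:count}
We have $\sum_{\kappa\in\cP(\Mb,\mb)}q^{|\kappa|}=F_{\Mb,\mb}(q)$. For fixed
$\Mb$, the sets $\cP(\Mb,\mb)$ are pairwise disjoint.
\end{lem}

\begin{proof}
The generating function of the block $\kappa^a$ is the $a$-th factor of
\eqref{F}. Suppose that $\kappa$ belongs to the sets for both $\mb$ and
$\mb'\neq\mb$. Take the largest $a$ with $\mu_a\ne\mu'_a$, say $\mu_a<\mu'_a$.
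The blocks with indices greater than $a$ agree, and the $a$-th block is
strictly longer for $\mb$ than for $\mb'$. Its first entry for $\mb$ is at most
$\mu_a$. For $\mb'$ this entry lies in an earlier block, so it is at least
$\mu'_a$. This is a contradiction.
\end{proof}

\subsection{Wronskians and fusion products}
Put $\Delta=\prod_{1\le r<s\le n}(t_s-t_r)$. The operator
\[
A\Phi=\Delta^{-1}\sum_{\sigma\in\mathfrak S_n}\sgn(\sigma)\,\sigma\Phi
\]
takes power series in $t_1,\dots,t_n$ to power series. It commutes with
multiplication by symmetric series and preserves any type $(E,\dots,E)$.
For series $\theta_1(t),\dots,\theta_n(t)$ write
\[
[\theta_1,\dots,\theta_n]=A\bigl(\theta_1(t_1)\cdots\theta_n(t_n)\bigr)
=\det(\theta_s(t_r))/\Delta .
\]
Its constant term is a Wronskian: the determinant whose $(r,s)$ entry is the
coefficient of $t^{r-1}$ in $\theta_s$.

Let $n=\mu+\nu$, and let $\kappa$ have $\nu$ entries, all at most $\mu$. Define
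\[
A_\kappa\Phi=A\Bigl(\Phi\,\prod_{r=1}^\mu t_r^{r-1}
\prod_{s=1}^\nu t_{\mu+s}^{\mu+s-1-\kappa_s}\Bigr).
\]
This operator lowers the total degree in $t_1,\dots,t_n$ by $|\kappa|$.
The Wronskian in the following formula is block triangular, and gives
\begin{equation}\label{schur}
A_\kappa\bigl(w(t_{\mu+1})\cdots w(t_n)\bigr)(0)=s_\kappa(w).
\end{equation}

\begin{lem}\label{lem:push}
Let $\psi$ be a power series in $t_1,\dots,t_n$ whose coefficients do not
involve $w$. Then the constant term of
$A_\kappa\bigl(\psi/w(t_1)\cdots w(t_\mu)\bigr)$ equals
$\psi(0)\,w_0^{-n}s_\kappa(w)$ plus terms of the same length and of smaller
degree in $w$.
\end{lem}

\begin{proof}
Take out the symmetric factor $1/w(t_1)\cdots w(t_n)$, whose constant term is
$w_0^{-n}$. It remains to apply $A_\kappa$ to the part of
$\psi\,w(t_{\mu+1})\cdots w(t_n)$ of total degree $|\kappa|$ in the $t_i$.
By \eqref{schur}, the term $\psi(0)$ contributes $\psi(0)s_\kappa(w)$. The other
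terms of $\psi$ are multiplied by monomials in $w$ of degree less than
$|\kappa|$.
\end{proof}

Let $D_n(x)$ be the span of the constant terms of $[\theta_1,\dots,\theta_n]$
with $\theta_s\in\C[t]+\C[t]x(t)$, and let $D_0(x)=\C$. Set
\[
D_\mb(x)=D_{\lambda_1(\mb)}(x)\cdots D_{\lambda_k(\mb)}(x).
\]

\begin{lem}\label{lem:fusion}
The space $D_\mb(x)$ is the graded dual of $\pi_\mb$. The operator
$\partial/\partial x_i$ is the transpose of $e_i$, and the forms of ordinary
degree $j$ are dual to the vectors of weight $2j-|\mb|$.
\end{lem}

\begin{proof}
Write $\pi_\mb=\pi_{l_1}*\cdots*\pi_{l_n}$, and let $u$ be the product of the
lowest weight vectors. By the PBW theorem, the filtration is the one induced
from $\C[e_0,e_1,\dots]$. Pairing with $\exp(\sum_ix_ie_i)u$ identifies the
dual of the tensor product with the span $R$ of the products
$\prod_ix(\zeta_i)^{r_i}$, $0\le r_i\le l_i$. Thus $\pi_\mb^*=\ini R$, with the
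stated operators and weights.

We have $R=R_1\cdots R_k$, where $R_a$ consists of the polynomials of degree at
most one in each of the $\lambda_a(\mb)$ elements $x(\zeta_i)$ with $l_i\ge a$.
Lemma \ref{lem:limit}, for the span of $1$ and $x=g_{12}/g_{11}$, gives
$D_{\lambda_a(\mb)}(x)\subset\ini R_a$. Hence $D_\mb(x)\subset\ini R$.

By \eqref{schur}, $D_\mb(x)$ contains $s_{\kappa^1}(x)\cdots s_{\kappa^k}(x)$
for every $\nb$ and every $\kappa\in\cP(\mb,\nb)$. By Lemma \ref{lem:count} the
leading monomials $x_\kappa$ of these products are distinct. Their number is
$\sum_\nb F_{\mb,\nb}(1)=\prod_i(l_i+1)=\dim R$, so the inclusion is an equality.
\end{proof}

Let $C_\mb(x)\subset D_\mb(x)$ be the space of forms of ordinary degree
$(|\mb|-l)/2$ killed by $\partial/\partial x_0$ and
$(\partial/\partial x_1)^{k-l+1}$. By Lemma \ref{lem:fusion} and
\eqref{kostka},
\begin{equation}\label{C}
\ch_qC_\mb(x)=K^{(k)}_{l,\mb}(q).
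\end{equation}

\subsection{The determinant}
Let $E=\spn\{1,g_{11},g_{12},g_{21},g_{22}\}$. Take row vectors
$\alpha_1,\dots,\alpha_n$ and column vectors $\beta_1,\dots,\beta_n$, each with
two entries in $\C[t,t_1,\dots,t_n]$. With $Q(t)=\prod_{i=1}^n(t-t_i)$, set
\begin{equation}\label{Psi}
\Psi=\det\left(\sum_{i=1}^n
\frac{\alpha_r(t_i)\,g(t_i)\,\beta_s(t_i)}{Q'(t_i)}\right)_{r,s=1}^n .
\end{equation}

\begin{lem}\label{lem:det}
The determinant $\Psi$ is a power series of type $(E,\dots,E)$, and
\begin{equation}\label{top}
\Psi=\pm\frac{[\eta_1,\dots,\eta_n]\,[\theta_1,\dots,\theta_n]}
{w(t_1)\cdots w(t_n)}+(\text{terms of length greater than }-n),
\end{equation}
where $\eta_r=\alpha_r\binom1{y}$ and $\theta_s=(1,x)\beta_s$.
\end{lem}

\begin{proof}
Each entry in \eqref{Psi} is a divided difference of a power series, hence a
power series. The matrix is a product $\mathsf{AGB}$. Here $\mathsf A$ is the
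$n\times2n$ matrix with rows $(\alpha_r(t_1),\dots,\alpha_r(t_n))$, the matrix
$\mathsf B$ is formed likewise from the $\beta_s$, and $\mathsf G$ is block
diagonal with blocks $g(t_i)/Q'(t_i)$. By the Cauchy--Binet formula,
\begin{equation}\label{CB}
\Psi=\sum_{|J|=|J'|=n}\det\mathsf A_J\,\det\mathsf G_{J,J'}\,\det\mathsf B_{J'} .
\end{equation}
A nonzero minor of $\mathsf G$ is, up to sign, a product of minors of the
blocks. Since $\det g=1$, all minors of $g$ lie in $E$. This proves the
assertion on the type.

The two summands in \eqref{g} have lengths $-1$ and $1$. So the part of $\Psi$
of length $-n$ is obtained by keeping only the first summand, which has rank
one. The matrix in \eqref{Psi} then becomes the product of the square matrices
$(\eta_r(t_i))$, $\operatorname{diag}(1/w(t_i)Q'(t_i))$ and $(\theta_s(t_i))$.
Since $\prod_iQ'(t_i)=\pm\Delta^2$, we obtain \eqref{top}.
\end{proof}

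\begin{prop}\label{prop:one}
Let $R_1=R(E,\dots,E)$, with $N$ points. If $0\le\mu\le N$ and $\kappa$ has
$N-\mu$ entries, all at most $\mu$, then
\[
(\ini R_1)\lc{w_0^{-N}w_\kappa}\supset D_\mu(x)D_\mu(y).
\]
\end{prop}

\begin{proof}
Form $\Psi$ in the variables $t_1,\dots,t_\mu$, with arbitrary $\alpha_r,\beta_s$
having entries in $\C[t]$. Apply $A_\kappa$ in the variables $t_1,\dots,t_N$.
The result has type $(E,\dots,E)$, so its constant term lies in $\ini R_1$ by
Lemma \ref{lem:limit}. The operator $A_\kappa$ preserves length. By
\eqref{top} and Lemma \ref{lem:push}, the constant term equals
\[
\pm[\eta_1,\dots,\eta_\mu](0)\,[\theta_1,\dots,\theta_\mu](0)\,w_0^{-N}w_\kappa
+(\text{smaller monomials}).
\]
These coefficients span $D_\mu(x)D_\mu(y)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}\label{subsec:proof}
Let $X\supset B_1$ be the annihilator in $U$ of $\pi_0\oplus\cdots\oplus\pi_k$,
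evaluated at $t=0$. Then $(U/X)^*$ is the space $E^k$ of polynomials of degree
at most $k$ on $SL_2$, and it has dimension $\sum_{j\le k}(j+1)^2$.
Choose $N$ distinct points and put $I=X\fusn\cdots\fusn X(\zz)$. Since $I$
contains $\slt\otimes\prod_i(t-\zeta_i)\C[t]$, there is a surjection
$L^{(k)}_l/B_N\to\gr(L^{(k)}_l/I)$. It is an isomorphism by \eqref{mult} and
\eqref{flat}. By Lemma \ref{lem:dual}, $V=(L^{(k)}_l/B_N)^*$ lies in $\ini R$,
where $R=R(E^k,\dots,E^k)=R_1^k$.

Put $\Mb=(0,\dots,0,N)$. For $\kappa\in\cP(\Mb,\mb)$ let
$\mon=w_0^{-kN}w_\kappa$. Apply Proposition \ref{prop:one} to each block
$\kappa^a$, with $\mu=\lambda_a(\mb)$, and multiply. By \eqref{lead},
\begin{equation}\label{incl}
(\ini R)\lc\mon\supset D_\mb(x)D_\mb(y).
\end{equation}
These monomials are distinct by Lemma \ref{lem:count}. By Lemma
\ref{lem:fusion} and \eqref{super}, the dimensions of the right sides add up to
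\[
\sum_\mb F_{\Mb,\mb}(1)(\dim\pi_\mb)^2
=\Bigl(\sum_{j=0}^k(j+1)^2\Bigr)^N\ge\dim R .
\]
Hence every inclusion \eqref{incl} is an equality, and $\ini R$ has no other
leading monomials.

The equations \eqref{sing} hold separately for each monomial in $w$. The
monomial $\mon$ has length $-|\mb|$, so both its weight and its
$h_0$-eigenvalue equal $|\mb|$. Therefore
\[
V\lc\mon\subset C_\mb(x)D_\mb(y).
\]
The character of $\mon D_\mb(y)$ is $q^{|\kappa|}\ch_{q,z^{-1}}\pi_\mb$, which
equals $q^{|\kappa|}\ch_{q,z}\pi_\mb$ by $\slt$-symmetry. Summing over $\kappa$
and $\mb$ and using \eqref{C} and Lemma \ref{lem:count}, we obtain
\[
\ch_{q,z}V\le\sum_\mb F_{\Mb,\mb}(q)\,K^{(k)}_{l,\mb}(q)\,\ch_{q,z}\pi_\mb .
\]
Both sides agree at $q=z=1$, and the theorem follows. \qed

\section{Space of coinvariants $L^{(k)}_l/Y_{\Mb,\bMb}(\zz)$}\label{sec:4}

\subsection{Coinvariants as functions}
Put $E_+=\spn\{1,g_{11},g_{12}\}$ and $E_-=\spn\{1,g_{21},g_{22}\}$. Then
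\begin{equation}\label{rows}
(U/Y_m)^*=E_+^m,\qquad(U/\overline Y_m)^*=E_-^m .
\end{equation}
Indeed, an element $\varphi$ of $U(\slt)^*$ is a formal function at the identity
of $SL_2$, in the coordinates $(a,b,c)=(g_{11},g_{12},g_{21})$. It vanishes on
$fU(\slt)$ exactly when it is independent of $c$. It then vanishes on
$e^{m+1}U(\slt)$ exactly when its $(m+1)$-st derivative in the direction
$(c,(1+bc)/a)$ is zero. As $c$ varies, these vectors run along a line not
passing through the origin. So the condition says that $\varphi(a,b)$ is a
polynomial of degree at most $m$. The second equality follows by conjugating
with a Weyl group element.

We now invert $y_0$ and replace $y(t)$ by the coordinate
$\bar w(t)=w(t)/y(t)=1/g_{21}(t)$. Each $\bar w_i$ has degree $i$, length $1$,
weight $1$ and $h_0$-eigenvalue $-1$. We still have $e_i=\partial/\partial x_i$.
Order the monomials in $w_0,\bar w_0,w_1,\bar w_1,\dots$ by the three criteria of
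Subsection \ref{subsec:lead}. The spaces $S\lc\mon$ now lie in $\C[x_i]$.

\subsection{The determinant}

\begin{prop}\label{prop:two}
Let $R'=R(E_+,\dots,E_+,E_-,\dots,E_-)$, with $\lambda$ copies of $E_+$ and
$\bar\lambda$ copies of $E_-$. Let $0\le\mu\le\lambda$ and
$0\le\bar\mu\le\bar\lambda$. Suppose that $\kappa$ has $\lambda-\mu$ entries, all
at most $\mu$, and that $\bar\kappa$ has $\bar\lambda-\bar\mu$ entries, all at most
$\bar\mu$. Then
\[
(\ini R')\lc{w_0^{-\lambda}w_\kappa\,\bar w_0^{-\bar\lambda}\bar w_{\bar\kappa}}
\supset D_{\mu+\bar\mu}(x).
\]
\end{prop}

\begin{proof}
Form $\Psi$ in the $n=\mu+\bar\mu$ variables
$t_1,\dots,t_\mu,\bar t_1,\dots,\bar t_{\bar\mu}$. Take arbitrary $\beta_s$ with
entries in $\C[t]$, and
\[
\alpha_r=(t^{r-1},0)\quad(1\le r\le\mu),\qquad
\alpha_{\mu+r}=\Bigl(0,\ t^{r-1}\prod_{i=1}^\mu(t-t_i)\Bigr)\quad(1\le r\le\bar\mu).
\]
In the matrix $\mathsf A$, the column matching the second row of $g(t_i)$ is
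zero. The last $\bar\mu$ rows of $\mathsf A$ are supported in the $\bar\mu$
columns matching the second rows of the $g(\bar t_j)$. So in each nonzero term
of \eqref{CB}, the minor of $g(t_i)$ omits the second row and the minor of
$g(\bar t_j)$ includes it. Thus $\Psi$ has type $E_+$ at each $t_i$ and type
$E_-$ at each $\bar t_j$.

The matrix of values of the $\eta_r$ at the $n$ points is block triangular,
with determinant $\Delta\prod_jy(\bar t_j)$. Hence \eqref{top} becomes
\[
\Psi=\pm\frac{[\theta_1,\dots,\theta_n]}
{\prod_{i\le\mu}w(t_i)\prod_{j\le\bar\mu}\bar w(\bar t_j)}
+(\text{terms of greater length}).
\]
Apply $A_\kappa$ in $t_1,\dots,t_\lambda$ and $A_{\bar\kappa}$ in
$\bar t_1,\dots,\bar t_{\bar\lambda}$. By Lemma \ref{lem:limit}, the constant term
of the result lies in $\ini R'$. By Lemma \ref{lem:push}, used in each set of
variables, it equals
\[
\pm[\theta_1,\dots,\theta_n](0)\;
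w_0^{-\lambda}s_\kappa(w)\,\bar w_0^{-\bar\lambda}s_{\bar\kappa}(\bar w)
\]
plus terms of greater length, and terms of the same length and smaller degree
in $w,\bar w$. The assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}
By Lemma \ref{lem:dual} and \eqref{rows}, the space
$V=(\gr L^{(k)}_l/Y_{\Mb,\bMb}(\zz))^*$ lies in $\ini R$, where
\[
R=R(E_+^{k_1},\dots,E_+^{k_p},E_-^{\bar k_1},\dots,E_-^{\bar k_{\bar p}})
=R_1\cdots R_k .
\]
Here $R_a$ is the space of Proposition \ref{prop:two} for the $\lambda_a(\Mb)$
points with $k_i\ge a$ and the $\lambda_a(\bMb)$ points with $\bar k_j\ge a$.

For $\kappa\in\cP(\Mb,\mb)$ and $\bar\kappa\in\cP(\bMb,\bmb)$, put
$\mon=w_0^{-|\Mb|}w_\kappa\,\bar w_0^{-|\bMb|}\bar w_{\bar\kappa}$.
These monomials are distinct by Lemma \ref{lem:count}. Apply Proposition
\ref{prop:two} to each pair of blocks $\kappa^a,\bar\kappa^a$ and multiply.
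Since $\lambda_a(\mb)+\lambda_a(\bmb)=\lambda_a(\mb+\bmb)$, we get
\[
(\ini R)\lc\mon\supset D_{\mb+\bmb}(x).
\]
By \eqref{super}, the dimensions of the right sides add up to
\[
\sum_{\mb,\bmb}F_{\Mb,\mb}(1)F_{\bMb,\bmb}(1)\dim\pi_\mb\dim\pi_{\bmb}
=\prod_i\binom{k_i+2}2\prod_j\binom{\bar k_j+2}2\ge\dim R .
\]
So these inclusions are equalities, and there are no other leading monomials.

The monomial $\mon$ has degree $|\kappa|+|\bar\kappa|$, weight $|\mb|-|\bmb|$ and
$h_0$-eigenvalue $|\mb|+|\bmb|$. The equations \eqref{sing} therefore give
$V\lc\mon\subset C_{\mb+\bmb}(x)$. By \eqref{C} and Lemma \ref{lem:count},
\[
\ch_{q,z}V\le\sum_{\mb,\bmb}F_{\Mb,\mb}(q)F_{\bMb,\bmb}(q)\,
K^{(k)}_{l,\mb+\bmb}(q)\,z^{|\mb|-|\bmb|}.
\]
Both sides agree at $q=z=1$, and the theorem follows. \qed

\begin{thebibliography}{FKLMM2}

\bibitem[AP]{AP} R.~Ait El Manssour and G.~Pogudin,
Wronskians form the inverse system of the arcs of a double point,
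arXiv:2405.08964.

\bibitem[BR]{BR} C.~de Boor and A.~Ron,
On multivariate polynomial interpolation,
\emph{Constr. Approx.} \textbf{6} (1990) 287--302.

\bibitem[DFMM]{DFMM} I.~Dumanski, E.~Feigin, I.~Makedonskyi and I.~Makhlin,
On reduced arc spaces of toric varieties, arXiv:2208.10432.

\bibitem[E]{E} A.~Etesse,
On the Schmidt--Kolchin conjecture on differentially homogeneous polynomials.
Applications to (twisted) jet differentials on projective spaces,
arXiv:2302.02634.

\bibitem[FF1]{FF1} B.~Feigin and E.~Feigin,
$q$-characters of the tensor products in $\slt$-case, math.QA/0201111.

\bibitem[FF2]{FF2} B.~Feigin and E.~Feigin,
Integrable $\slth$-modules as infinite tensor products, math.QA/0205281.

\bibitem[FJKLM1]{FJKLM1} B.~Feigin, M.~Jimbo, R.~Kedem, S.~Loktev and T.~Miwa,
Spaces of coinvariants and fusion product I. From equivalence theorem to
Kostka polynomials, \emph{Duke Math. J.} \textbf{125} (2004) 549--588;
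math.QA/0205324.

\bibitem[FJKLM2]{FJKLM2} B.~Feigin, M.~Jimbo, R.~Kedem, S.~Loktev and T.~Miwa,
Spaces of coinvariants and fusion product II. $\slth$ character formulas in
terms of Kostka polynomials, math.QA/0208156.

\bibitem[FJLM]{FJLM} B.~Feigin, M.~Jimbo, S.~Loktev and T.~Miwa,
Two character formulas for $\slth$ spaces of coinvariants,
\emph{Internat. J. Modern Phys. A} \textbf{19} (2004), suppl., 134--154;
math.QA/0211354.

\bibitem[FKLMM1]{FKLMM1} B.~Feigin, R.~Kedem, S.~Loktev, T.~Miwa and E.~Mukhin,
Combinatorics of the $\slth$ spaces of coinvariants,
\emph{Transform. Groups} \textbf{6} (2001) 25--52.

\bibitem[FKLMM2]{FKLMM2} B.~Feigin, R.~Kedem, S.~Loktev, T.~Miwa and E.~Mukhin,
Combinatorics of the $\slth$ coinvariants: dual functional realization and
recursion, \emph{Compositio Math.} \textbf{134} (2002) 193--241.

\bibitem[FKM]{FKM} E.~Feigin, A.~Khoroshkin and I.~Makedonskyi,
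Peter--Weyl, Howe and Schur--Weyl theorems for current groups,
arXiv:1906.03290.

\bibitem[FL]{FL} B.~Feigin and S.~Loktev,
On generalized Kostka polynomials and the quantum Verlinde rule,
\emph{Amer. Math. Soc. Transl. Ser. 2} \textbf{194} (1999) 61--79.

\bibitem[FM]{FM} E.~Feigin and I.~Makedonskyi,
Semi-infinite Pl\"ucker relations and Weyl modules, arXiv:1709.05674.

\bibitem[SS]{SS} A.~Schilling and M.~Shimozono,
Fermionic formulas for level-restricted generalized Kostka polynomials and
coset branching functions, \emph{Commun. Math. Phys.} \textbf{220} (2001)
105--164.

\bibitem[SoSt]{SoSt} F.~Sottile and B.~Sturmfels,
A sagbi basis for the quantum Grassmannian,
\emph{J. Pure Appl. Algebra} \textbf{158} (2001) 347--366.

\end{thebibliography}

\end{document}
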